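\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{oss}[teor]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title{On the first-order heat loss through a thin insulating layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the first-order development by $\Gamma$-convergence, due to Acampora, Cristoforoni, Nitsch and Trombetti, of the heat loss through an insulating layer of thickness $\eps h$. The lower bound is one Cauchy--Schwarz inequality on each normal segment, and the upper bound is the energy of a linear profile. The argument needs only a $C^{1,1}$ boundary and a Lipschitz $h$, and it gives a remainder of order $\eps^2$.
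\end{abstract}

\section{Introduction}

Coating a hot body with an insulator slows the conduction of heat. On a convex part of the body, it also enlarges the surface exposed to convection. For a thin coating the second effect is a lower-order correction, governed by the mean curvature. This note is about computing that correction.

The body is a bounded open set $\Omega\subset\R^n$ with outer unit normal $\nu$. It is held at temperature $1$, and the environment is at temperature $0$. Given $h\colon\partial\Omega\to(0,+\infty)$, the insulator has conductivity $\eps$ and fills the set
\[
\Sigma_\eps=\{\sigma+t\nu(\sigma)\mid \sigma\in\partial\Omega,\ 0<t<\eps h(\sigma)\}.
\]
We put $\Omega_\eps=\overline\Omega\cup\Sigma_\eps$ and
\[
K_0=\{v\in L^2(\R^n)\mid v=1\text{ in }\Omega\},\qquad
K_\eps=\{v\in K_0\mid v|_{\Omega_\eps}\in H^1(\Omega_\eps)\}.
\]
If $\beta>0$ is the convection coefficient, the rate of heat loss is the infimum of
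\[
\F_\eps(v,h)=
\begin{cases}
\displaystyle\eps\int_{\Sigma_\eps}\abs{\nabla v}^2\,dx+\beta\int_{\partial\Omega_\eps}v^2\,d\Hn&\text{if }v\in K_\eps,\\[8pt]
+\infty&\text{if }v\in L^2(\R^n)\setminus K_\eps,
\end{cases}
\]
where the boundary values are the trace from inside $\Omega_\eps$.

Thin-layer limits of this kind go back to \cite{BCF,AB} for the Dirichlet condition. The convective case is treated in \cite{DNST}, and \cite{CNT} is a recent survey. The leading term of the heat loss does not involve the curvature. Acampora, Cristoforoni, Nitsch and Trombetti \cite{ACNT} found the next term, which does. With $H$ the mean curvature of $\partial\Omega$, the two terms are
\[
\F_0(h)=\beta\int_{\partial\Omega}\frac{1}{1+\beta h}\,d\Hn,\qquad
\F^{(1)}(h)=\beta\int_{\partial\Omega}\frac{Hh(2+\beta h)}{2(1+\beta h)^2}\,d\Hn .
\]
For $\partial\Omega$ of class $C^3$ and $h$ of class $C^2$, the $\Gamma$-convergence statement below is \cite[Theorem 1.1]{ACNT}.

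\begin{teor}\label{main}
Assume that the bounded open set $\Omega\subset\R^n$ has $C^{1,1}$ boundary and that $h\colon\partial\Omega\to(0,+\infty)$ is Lipschitz. As $\eps\to0^+$, the functionals
\[
\delta\F_\eps(\cdot,h)=\frac{\F_\eps(\cdot,h)-\F_0(h)}{\eps}
\]
$\Gamma$-converge in the strong topology of $L^2(\R^n)$ to
\[
\F^{(1)}(v,h)=
\begin{cases}
\F^{(1)}(h)&\text{if }v\in K_0,\\
+\infty&\text{if }v\in L^2(\R^n)\setminus K_0.
\end{cases}
\]
Moreover,
\begin{equation}\label{rate}
\inf_{v\in K_\eps}\F_\eps(v,h)=\F_0(h)+\eps\F^{(1)}(h)+O(\eps^2).
\end{equation}
\end{teor}

In \cite{ACNT}, the lower bound requires pointwise control of the minimizer. This is obtained from a family of sub- and supersolutions and the comparison principle, followed by a second limit in the parameter of the family. The upper bound uses a quadratic profile containing $H$. Acampora and Cristoforoni \cite{AC} later proved the analogous development for a body with a heat source, with $\partial\Omega$ and $h$ of class $C^{1,1}$. They stretch the layer to a fixed one and prove convergence of the stretched minimizers through elliptic energy estimates. The corresponding expansion of the eigenvalues is in \cite{CV}.

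Our proof uses no information on the minimizer, not even its existence. We view each normal segment as a conductor in series with a convective resistance, and we keep the Jacobian of the normal coordinates as a weight. The lower bound then involves the reciprocal of the Jacobian, while the energy of the linear profile involves the Jacobian itself. One Taylor expansion shows that the two bounds agree up to $O(\eps^2)$.

The ingredients are classical. Bounding a conductance from below by cutting the conductor into independent tubes, and from above by a trial potential, is the method of Rayleigh and Maxwell; see \cite{PS} for capacities and \cite{E} for convective boundary conditions. Slicing a thin layer along the normals is standard since \cite{AB}, and the linear profile is the zero-order recovery sequence of \cite[Section 3.1]{ACNT}, which follows \cite{DNST}. Our contribution is the observation that these bounds already determine the first-order term.

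Section~\ref{tools} collects the standard facts we use. In Section~\ref{limit} we compute the Jacobians, prove Theorem~\ref{main}, and compare the argument with the original one.

\section{Notation and tools}\label{tools}

Throughout, $\Omega$ and $h$ are as in Theorem~\ref{main} and $\eps>0$ is sufficiently small. The constants $C$, and those implicit in $O(\cdot)$, depend only on $\Omega$, $h$ and $\beta$.

\subsection{\texorpdfstring{$\Gamma$}{Gamma}-convergence}

\begin{defi}
Functionals $G_\eps$ on $L^2(\R^n)$ \emph{$\Gamma$-converge} to $G$ if, for each $v\in L^2(\R^n)$,
\begin{itemize}
\item $\liminf_{\eps\to0^+}G_\eps(v_\eps)\ge G(v)$ whenever $v_\eps\to v$ in $L^2(\R^n)$;
\item $\limsup_{\eps\to0^+}G_\eps(v_\eps)\le G(v)$ for some family $v_\eps\to v$ in $L^2(\R^n)$.
\end{itemize}
\end{defi}

\subsection{Calculus on hypersurfaces}

Let $d$ be the signed distance from $\partial\Omega$, positive outside $\Omega$. Since $\partial\Omega$ is compact and $C^{1,1}$, the normal $\nu$ is Lipschitz and $\partial\Omega$ has a tubular neighbourhood (see \cite[Section 4]{F}). Namely, for some $d_0>0$ the map
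\[
\Phi(\sigma,t)=\sigma+t\nu(\sigma)
\]
is bi-Lipschitz from $\partial\Omega\times(-d_0,d_0)$ onto $U=\{\abs d<d_0\}$. Its inverse is $x\mapsto(p(x),d(x))$, where $p$ is the nearest-point projection onto $\partial\Omega$, and $d\in C^1(U)$ with $\nabla d=\nu\circ p$.

At $\Hn$-a.e.\ $\sigma\in\partial\Omega$ the normal has a tangential differential $A=A(\sigma)$. It is bounded uniformly in $\sigma$, and it maps the tangent plane into itself because $\abs\nu=1$. The \emph{mean curvature} is $H=\operatorname{tr}A$.

We use the area formula in the following form (see \cite[Chapter 11]{M}).

\begin{teor}[Area formula]\label{area}
Let $M$ be a $k$-dimensional $C^1$ submanifold of a Euclidean space and let $\phi\colon M\to\R^n$ be Lipschitz and injective. Then $\phi$ is differentiable $\mathcal H^k$-a.e.\ on $M$, and for every Borel function $f\ge0$
\[
\int_{\phi(M)}f\,d\mathcal H^k=\int_M (f\circ\phi)\sqrt{\det(D\phi^TD\phi)}\,d\mathcal H^k .
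\]
\end{teor}

\section{The \texorpdfstring{$\Gamma$}{Gamma}-limit}\label{limit}

\subsection{Setting of the problem}

In $U$, the set $\Omega_\eps$ is given by $d-\eps\,h\circ p<0$, and its boundary is the image of the injective map $\phi_\eps(\sigma)=\sigma+\eps h(\sigma)\nu(\sigma)$. For small $\eps$, near each $x_0\in\partial\Omega_\eps$ the Lipschitz function $d-\eps\,h\circ p$ increases at rate at least $1/2$ in the direction $\nabla d(x_0)$. Hence $\Omega_\eps$ has Lipschitz boundary. In particular, $C^1(\overline{\Omega_\eps})$ is dense in $H^1(\Omega_\eps)$, and the traces in $L^2(\partial\Omega)$ and $L^2(\partial\Omega_\eps)$ are continuous on $H^1(\Omega_\eps)$.

Let $J(\sigma,t)$ and $J_\eps(\sigma)$ be the Jacobians of $\Phi$ and $\phi_\eps$. By Theorem~\ref{area}, for Borel $f\ge0$,
\begin{equation}\label{change}
\int_{\Sigma_\eps}f\,dx=\int_{\partial\Omega}\int_0^{\eps h}f(\sigma+t\nu)\,J\,dt\,d\Hn,\qquad
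\int_{\partial\Omega_\eps}f\,d\Hn=\int_{\partial\Omega}f(\sigma+\eps h\nu)\,J_\eps\,d\Hn .
\end{equation}
For a tangent vector $\tau$ we have
\[
D\Phi\,\tau=(I+tA)\tau,\qquad \partial_t\Phi=\nu,\qquad
D\phi_\eps\,\tau=(I+\eps hA)\tau+\eps(\nabla h\cdot\tau)\nu .
\]
Since $(I+tA)\tau$ is orthogonal to $\nu$, it follows that $J=\abs{\det(I+tA)}$ and that $D\phi_\eps^TD\phi_\eps=I+\eps h(A+A^T)+O(\eps^2)$. Expanding the determinants gives, for a.e.\ $\sigma$ and $0\le t\le\eps h$,
\begin{equation}\label{jac}
J^{\pm1}=1\pm tH+O(\eps^2),\qquad J_\eps^{\pm1}=1\pm\eps hH+O(\eps^2).
\end{equation}

We define on $\partial\Omega$
\[
q=\frac{\beta}{1+\beta h},\qquad
R_\eps^\pm=\frac1\eps\int_0^{\eps h}J^{\pm1}\,dt+\frac1\beta\,J_\eps^{\pm1}.
\]
Physically, $R_\eps^-$ is the thermal resistance of the normal segment at $\sigma$ plus the convective resistance at its end. Since $h+1/\beta=1/q$, \eqref{jac} yields
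\[
R_\eps^\pm=\frac1q\pm\eps H\Big(\frac{h^2}{2}+\frac h\beta\Big)+O(\eps^2).
\]
As $0<q\le\beta$, both $1/R_\eps^-$ and $q^2R_\eps^+$ are therefore of the form
\begin{equation}\label{expansion}
q+\eps q^2H\Big(\frac{h^2}{2}+\frac h\beta\Big)+O(\eps^2)
=\frac{\beta}{1+\beta h}+\eps\beta\,\frac{Hh(2+\beta h)}{2(1+\beta h)^2}+O(\eps^2).
\end{equation}
The integral of \eqref{expansion} over $\partial\Omega$ is $\F_0(h)+\eps\F^{(1)}(h)+O(\eps^2)$.

\subsection{Proof of Theorem~\ref{main}}

Let $\varphi_\eps$ be the linear profile
\[
\varphi_\eps=1\quad\text{in }\overline\Omega,\qquad
\varphi_\eps=1-\frac{d}{\eps}\,(q\circ p)\quad\text{in }\Sigma_\eps,
\]
extended by $0$ outside $\Omega_\eps$. It is Lipschitz in $\Omega_\eps$, so that $\varphi_\eps\in K_\eps$, and $0\le\varphi_\eps\le1$.

\begin{prop}\label{bounds}
For every $v\in K_\eps$,
\[
\F_\eps(v,h)\ge\int_{\partial\Omega}\frac{1}{R_\eps^-}\,d\Hn,
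\qquad\text{while}\qquad
\F_\eps(\varphi_\eps,h)\le\int_{\partial\Omega}q^2R_\eps^+\,d\Hn+C\eps^2 .
\]
\end{prop}

\begin{proof}
First let $v\in C^1(\overline{\Omega_\eps})$ be arbitrary. For a.e.\ $\sigma\in\partial\Omega$, put $w(t)=v(\sigma+t\nu)$. The Cauchy--Schwarz inequality, applied to the integral and the endpoint term together, gives
\begin{equation}\label{CS}
v(\sigma)^2=\Big(w(\eps h)-\int_0^{\eps h}w'\,dt\Big)^2
\le R_\eps^-\Big(\eps\int_0^{\eps h}\abs{w'}^2J\,dt+\beta\,w(\eps h)^2J_\eps\Big).
\end{equation}
We divide by $R_\eps^-$ and integrate over $\partial\Omega$. By \eqref{change} and $\abs{w'}\le\abs{\nabla v}$,
\[
\int_{\partial\Omega}\frac{v^2}{R_\eps^-}\,d\Hn\le\eps\int_{\Sigma_\eps}\abs{\nabla v}^2\,dx+\beta\int_{\partial\Omega_\eps}v^2\,d\Hn .
\]
By density this holds for all $v\in H^1(\Omega_\eps)$. If $v\in K_\eps$, its trace on $\partial\Omega$ is $1$, and the first inequality follows.

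For the second one, note that $q\circ p$ is Lipschitz and constant along the normals, so its gradient is bounded and orthogonal to $\nabla d$. Since $0<d\le C\eps$ in $\Sigma_\eps$, almost everywhere in $\Sigma_\eps$ we have
\[
\abs{\nabla\varphi_\eps}^2=\frac{(q\circ p)^2+d^2\abs{\nabla(q\circ p)}^2}{\eps^2}\le\frac{(q\circ p)^2}{\eps^2}+C .
\]
At the point $\phi_\eps(\sigma)$, the trace of $\varphi_\eps$ is $1-qh=q/\beta$. Hence, by \eqref{change},
\[
\F_\eps(\varphi_\eps,h)\le\int_{\partial\Omega}q^2\Big(\frac1\eps\int_0^{\eps h}J\,dt+\frac1\beta\,J_\eps\Big)\,d\Hn+C\eps\abs{\Sigma_\eps}.
\]
The bracket is $R_\eps^+$, and $\abs{\Sigma_\eps}\le C\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{bounds} and \eqref{expansion},
\begin{equation}\label{final}
\delta\F_\eps(v,h)\ge\F^{(1)}(h)-C\eps\quad\text{for all }v\in L^2(\R^n),\qquad
\delta\F_\eps(\varphi_\eps,h)\le\F^{(1)}(h)+C\eps .
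\end{equation}
This proves \eqref{rate}.

\smallskip
\emph{$\Gamma$-liminf inequality.} Let $v_\eps\to v$ in $L^2(\R^n)$. If $v\in K_0$, the claim follows from \eqref{final}. If $v\notin K_0$, then $v_\eps\notin K_0$ for small $\eps$, because $K_0$ is closed, and so $\delta\F_\eps(v_\eps,h)=+\infty$.

\smallskip
\emph{$\Gamma$-limsup inequality.} We may assume $v\in K_0$. Let $v_\eps=\varphi_\eps$ in $\Omega_\eps$ and $v_\eps=v$ elsewhere. Then $\abs{v_\eps-v}\le(1+\abs v)\chi_{\Sigma_\eps}$ a.e., so $v_\eps\to v$ in $L^2(\R^n)$. Since $\delta\F_\eps(v_\eps,h)=\delta\F_\eps(\varphi_\eps,h)$, the claim follows from \eqref{final}.
\end{proof}

\subsection{Final remarks}

\begin{oss}
In \cite[Section 3.2]{ACNT}, the Cauchy--Schwarz inequality is applied to the pair $w'\sqrt{1+tH}$ and $1$. Their product is not an exact derivative, and integrating it by parts leaves a term with the values of the minimizer inside the layer. The barriers are needed to estimate that term. In \eqref{CS} the pair is $w'\sqrt J$ and $1/\sqrt J$, whose product is $w'$, so no such term appears. On the other side, the curvature correction to the linear profile changes the energy only by $O(\eps^2)$. Omitting it removes the need to differentiate $H$.
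\end{oss}

\begin{oss}
The order of the remainder in \eqref{rate} cannot be improved. Let $\Omega$ be the unit disc in $\R^2$ and let $h=\beta=1$. Then
\[
R_\eps^-=\frac{\log(1+\eps)}{\eps}+\frac1{1+\eps},
\]
and the lower bound of Proposition~\ref{bounds} is attained by the function equal to $1-\log\abs x/(\eps R_\eps^-)$ in $\Sigma_\eps$. Therefore
\[
\min_{v\in K_\eps}\F_\eps(v,h)=\frac{2\pi}{R_\eps^-}=\pi+\frac{3\pi}{4}\,\eps-\frac{5\pi}{48}\,\eps^2+O(\eps^3).
\]
\end{oss}

\end{document}
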